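\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}

\title{A Short Proof of Metastability for Randomly Perturbed Degenerate Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freidlin and Koralov on the metastable behavior of a diffusion in $\R^d$ that degenerates on finitely many invariant surfaces of codimension at least two and is perturbed by a small non-degenerate noise. The process is observed at an independent exponential time. The limiting probabilities then solve the unperturbed elliptic equation, with a Dirichlet condition on the surfaces that still trap the process and a form of the maximum principle on the others. By the Harnack inequality, this problem has only one solution. No exit distributions, embedded Markov chains, or renewal arguments are needed.

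A separate section treats the case when only the angular motion near the surfaces is non-degenerate.
\end{abstract}

\section{Introduction}

Let $X^\eps_t$, $\eps\geq 0$, be the diffusion process in $\R^d$ governed by the equation
\[
dX^\eps_t=(v_0+\eps^2\tilde v_0)(X^\eps_t)\,dt+\sum_{i=1}^N v_i(X^\eps_t)\circ dW^i_t
+\eps\sum_{i=1}^N\tilde v_i(X^\eps_t)\circ d\tilde W^i_t ,
\]
with independent Wiener processes and bounded $C^3$ vector fields. (One may take $N=d$; the value of $N$ plays no role.) Identifying a vector field with differentiation along it, we write the generator as
\[
L^\eps=L+\eps^2\tilde L,\qquad L=v_0+\frac12\sum_{i=1}^N v_i^2,\qquad
\tilde L=\tilde v_0+\frac12\sum_{i=1}^N\tilde v_i^2 .
\]
Let $\M_1,\dots,\M_m$ be disjoint compact connected $C^4$ surfaces without boundary, of dimension at most $d-2$ (points are allowed). The complement $D$ of their union is connected. We assume that:

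(a) on each $\M_k$, the field $v_0$ is tangent to the surface, and $v_1,\dots,v_N$ span its tangent space;

(b) $v_1,\dots,v_N$ span $\R^d$ at each point of $D$;

(c) $\tilde v_1,\dots,\tilde v_N$ span $\R^d$ everywhere;

(d) $\tilde L$ has bounded coefficients, and the drift $b=v_0+\frac12\sum_{i\ge1} (Dv_i)v_i$ of $L$ satisfies $\langle b(x),x\rangle\le -c|x|$ for some $c>0$ and all large $|x|$.

\noindent
By (a), the process $X^0_t$ has a unique invariant probability measure $\pi_k$ on $\M_k$.

A point near one of the surfaces can be written as $x=x_0+zn$, where $x_0$ is the nearest point of the surface and $z$ is the distance to it. The pair $y=(x_0,n)$ lies in the unit normal bundle $\bS$, a compact connected manifold. In these variables, $v_i=w_i+q_i z\partial_z$, where $w_i$ is tangent to $\bS$, and $w_i$, $q_i$ extend to $z=0$ (see Section~\ref{eig}). Freezing $w_i$ and $q_i$ at $z=0$ gives fields $\bar v_i$ on $\bS\times(0,\infty)$. Let $\bar X_t=(\bar Y_t,\bar Z_t)$ be the linearized process, with the generator $K=\bar v_0+\frac12\sum_{i\ge1}\bar v_i^2$. On functions of $y$ alone, $K$ acts as an operator $L_y$ on $\bS$. Consider the following two conditions, imposed at every surface:

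(e) $L_y$ is elliptic on $\bS$;

(e$'$) $K$ is elliptic on $\bS\times(0,\infty)$.

\noindent
The second implies the first. Let $\pi$ be the invariant probability measure for $L_y$. The function $\ell=K\ln z$ depends only on $y$, and, as in \cite{FK}, we exclude the critical case $\int\ell\,d\pi=0$. Under (e$'$), there is exactly one $\gamma\neq0$ such that $K(\varphi(y)z^\gamma)=0$ for some positive $\varphi$ (Lemma~\ref{spec}). The surface is called attracting if $\gamma>0$ and repelling if $\gamma<0$. We number the surfaces so that $\gamma_1\ge\dots\ge\gamma_m$, let $\overline m$ be the number of attracting ones, and put $\gamma_{m+1}=-1$ by convention.

For a bounded continuous function $g$, the solution of the Cauchy problem $\partial_tu^\eps=L^\eps u^\eps$, $u^\eps(0,\cdot)=g$, is $u^\eps(t,x)=\E_xg(X^\eps_t)$. The following is Theorem~1.1 of Freidlin and Koralov \cite{FK}.

\begin{theorem}\label{main}
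Assume (a)--(d) and (e$'$), and let $t=t(\eps)$.

(a) Let $\gamma_1>0$. For $1\le k\le l\le\overline m$, there are functions $p^{x,l}_k\geq0$, continuous in $x\in\R^d$ and independent of $\tilde L$, such that $\sum_{k=1}^lp^{x,l}_k=1$ and, for $x\in D$,
\[
\lim_{\eps\downarrow0}u^\eps(t,x)=\sum_{k=1}^l p^{x,l}_k\int_{\M_k}g\,d\pi_k
\qquad\text{if}\quad 1+\eps^{-\gamma_{l+1}}\ll t\ll\eps^{-\gamma_l}.
\]
(For $l=\overline m$, the lower bound just means that $t\gg1$.) If $\gamma_1>\gamma_2$ and $t\gg\eps^{-\gamma_1}$, the limit is $\int_{\M_1}g\,d\pi_1$.

(b) Let $\gamma_1<0$. Then $X^0_t$ has a unique invariant probability measure $\mu$ on $D$, and $u^\eps(t,x)\to\int_Dg\,d\mu$ for $x\in D$ if $t\gg1$.

If also $t\gg|\ln\eps|$, then all these limits hold for every $x\in\R^d$.
\end{theorem}

Two of the assumptions are printed differently in \cite{FK}. First, (d) appears there with $v_0$ in place of $b$. That does not prevent escape to infinity: in the plane, the fields $v_1=(\cos ax_2,\sin ax_2)$ and $v_2=(-\sin ax_2,\cos ax_2)$ give $b=v_0-(a/2,0)$ with arbitrary $a$. Second, only (e) is stated, although the proof uses (e$'$), both in Lemma~2.2 and in the application of Lemma~4.2 of that paper. The later paper of Koralov and Liu \cite{KL} imposes the condition at infinity on $b$ and describes the ellipticity of $K$ as the assumption of \cite{FK}. So Theorem~\ref{main} has the intended hypotheses.

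We also treat (e) as printed. Call a surface \emph{spiral} if, for some $a>0$ and some initial point, $\ln\bar Z_t$ modulo $a$ is almost surely a fixed function of $\bar Y_t$ for all $t$. The linearized process then never leaves a spiral-shaped hypersurface.

\begin{theorem}\label{weak}
Assume (a)--(e), and suppose that the exponents $\gamma_k$ exist. If no surface is spiral, the conclusion of Theorem~\ref{main} holds. If a surface is spiral, the conclusion may fail.
\end{theorem}

The proof in \cite{FK}, which builds on the work \cite{FK2} on hypersurfaces, follows the process through its successive excursions. It requires sharp transition probabilities between level sets, moments of transition times, convergence of exit distributions, a limiting Markov chain on the attracting surfaces, and a renewal estimate. An abstract framework for arguments of this type is developed in \cite{KI}, and repelling hypersurfaces are studied by related methods in \cite{KL}. Here, we use only the orders of magnitude of the exit times. Everything else is replaced by compactness and a uniqueness lemma for the equation $Lf=0$.

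Several ingredients are borrowed. The test functions $\varphi(y)z^p$ go back to Baxendale and Stroock \cite{BS}, \cite{B}. Combining three nearby exponents, using an exponential test function at distances of order $\eps$, and applying Harris' theorem to the unperturbed process are ideas taken from \cite{FK}. The use of the resolvent follows Landim, Marcondes, and Seo \cite{LMS}. Lemma~\ref{ratio} is a classical argument of Gilbarg and Serrin \cite{GS}, in the form given by Pinchover \cite{P}. The coupling in Section~\ref{deg} is of the type used in \cite{HMS}, \cite{KS}. No result of \cite{FK} is assumed.

The paper is organized as follows. In Section~\ref{near}, we estimate the exit times from a neighborhood of a surface. Section~\ref{harm} contains the uniqueness lemma, and the proof of Theorem~\ref{main} is completed in Section~\ref{lim}. Section~\ref{deg} is needed only for Theorem~\ref{weak}.

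Below, $c$ and $C$ are positive constants that do not depend on $\eps$, which is always taken to be small, and $F\asymp G$ means that $cG\le F\le CG$. We use the maximum principle, the interior Schauder estimates, and the Harnack inequality for uniformly elliptic operators (see \cite{GT}). We also use the continuity of $u^\eps(t,x)$ in $(\eps,x)$, up to $\eps=0$, for fixed $t$. By (d), a smooth positive function $V_\infty$ that equals $e^{\delta|x|}$ for large $|x|$, with $\delta$ small, satisfies
\begin{equation}\label{inf}
L^\eps V_\infty\le-cV_\infty\quad\text{outside a fixed ball}.
\end{equation}

\section{Behavior of the process near an invariant surface}\label{near}

In this section, the surface $\M$ is fixed. We write $B_\ka=\{z\le\ka\}$, $\Gamma_\ka=\{z=\ka\}$, $s=\ln z$, and let $\tau_\ka$ be the time when $X^\eps_t$ first reaches $\Gamma_\ka$. Later, a superscript $k$ will indicate the surface.

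\subsection{Eigenfunctions of the linearized generator}\label{eig}

Choose locally a $C^3$ orthonormal frame $e_j$ of the normal bundle and write $x=x_0+\sum_j\nu_je_j(x_0)$. This change of variables is affine in $\nu$. Hence the components of $v_i$ in the variables $(x_0,\nu)$ are $C^2$, and so are their first derivatives in $\nu$. By (a), the $\nu$-component has the form $M_i(x_0,\nu)\nu$ with a $C^2$ matrix $M_i$. Putting $\nu=zn$, we get $v_i=w_i+q_i\partial_s$, where $q_i=\langle M_in,n\rangle$ and the $n$-component of $w_i$ is $M_in-q_in$. Thus $w_i$ and $q_i$ are $C^2$ functions of $(y,z)$ up to $z=0$. The same is true of the components of $z\tilde v_i$. Therefore, in the variables $(y,s)$, the coefficients of $K$ do not depend on $s$, those of $L-K$ are $O(z)$, and those of $\tilde L$ are $O(z^{-2})$.

For $p\in\R$, the operator $K_p\psi=z^{-p}K(\psi(y)z^p)$ on $\bS$ differs from $L_y$ by lower order terms. By the Krein--Rutman theorem, it has a real eigenvalue $\lambda(p)$ with a positive eigenfunction $\varphi_p\in C^2(\bS)$. We have $\lambda(0)=0$ and take $\varphi_0=1$. The function $U_p=\varphi_p(y)z^p$ satisfies $KU_p=\lambda(p)U_p$, and so, for each fixed $p$,
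\begin{equation}\label{LU}
L^\eps U_p=\big(\lambda(p)+O(z+\eps^2z^{-2})\big)U_p .
\end{equation}

\begin{lemma}\label{spec}
The function $\lambda$ has at most one non-zero root $\gamma$, and it has one if (e$'$) holds. If $\gamma$ exists, then $\lambda$ is negative strictly between $0$ and $\gamma$ and is positive outside the closed interval with these endpoints.
\end{lemma}

\proof For a positive $\psi\in C^2(\bS)$, evaluating at the extrema of $\psi/\varphi_p$ gives
\begin{equation}\label{mm}
\min(K_p\psi/\psi)\le\lambda(p)\le\max(K_p\psi/\psi).
\end{equation}
For $0<a<1$, the concavity of the geometric mean implies that
\[
K(U_p^aU_q^{1-a})\le\big(a\lambda(p)+(1-a)\lambda(q)\big)U_p^aU_q^{1-a}.
\]
By (\ref{mm}), $\lambda$ is therefore convex. Let $\chi$ solve $L_y\chi=\int\ell\,d\pi-\ell$. Taking $\psi=1+p\chi$ in (\ref{mm}), we get $\lambda(p)=p\int\ell\,d\pi+O(p^2)$, so $\lambda'(0)\ne0$. This gives the uniqueness of $\gamma$ and the signs. Finally, $K_p1=p\ell+\frac12p^2\sum_{i\geq1} q_i^2(y,0)$, and the sum is positive under (e$'$). Then $\lambda(p)\to\infty$ as $|p|\to\infty$ by (\ref{mm}), so $\gamma$ exists. \qed

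\subsection{Exit times from a neighborhood of the surface}

\begin{lemma}\label{exit}
There is $\ka_0>0$ such that the following statements hold for $\ka\le\ka_0$, $x\in B_\ka$, and all small $\eps>0$ (depending on $\ka$).

(a) If $\gamma>0$, then, for all $t\geq0$,
\[
\Prob_x(\tau_\ka\le t)\le C\ka^{-\gamma}(z^\gamma+\eps^\gamma t),\qquad \E_x\tau_\ka\le C\eps^{-\gamma}.
\]

(b) If $\gamma<0$, there is $V_\eps\in C^2(B_{\ka_0})$, equal to $U_{\gamma/2}$ for $z\ge C\eps$, such that $V_\eps\asymp(z+\eps)^{\gamma/2}$ and $L^\eps V_\eps\le-cV_\eps$. Moreover, $\E_x\tau_\ka\le C|\ln(z+\eps)|$.
\end{lemma}

\proof We first work in the layer $r\eps\le z\le\ka_0$, with $r$ large and $\ka_0$ small. For $\gamma>0$, put $\theta=\min(\gamma,1)/2$ and
\[
H_\pm=U_\gamma\pm(U_{\gamma+\theta}-\eps^\theta U_{\gamma-\theta}).
\]
Since $\lambda(\gamma-\theta)<0<\lambda(\gamma+\theta)$, formula (\ref{LU}) shows that $L^\eps$ applied to the expression in parentheses is at least $cz^\gamma(z^\theta+(\eps/z)^\theta)$. This dominates $|L^\eps U_\gamma|\le Cz^\gamma(z+(\eps/z)^2)$. Hence, in the layer,
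\begin{equation}\label{H}
H_\pm\asymp z^\gamma,\qquad \pm L^\eps H_\pm\ge c\eps^\theta z^{\gamma-\theta}\geq c\eps^\gamma .
\end{equation}
For $\gamma<0$, we have $L^\eps U_{\gamma/2}\le-cU_{\gamma/2}$ in the layer.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[2,\infty)$, and let $\zeta=z/\eps$. For $\gamma>0$, the function $F=(1-\chi(\zeta/r))H_-$ satisfies $L^\eps F\le C\eps^\gamma$ in all of $B_{\ka_0}$. Indeed, for $r\le\zeta\le2r$, the coefficients of $L^\eps$ in the variables $(y,s)$ are bounded, while $F$ and its derivatives are $O(\eps^\gamma)$. By Dynkin's formula,
\[
c\ka^\gamma\,\Prob_x(\tau_\ka\le t)\le\E_xF(X^\eps_{t\wedge\tau_\ka})\le Cz^\gamma+C\eps^\gamma t ,
\]
which is the first estimate in (a).

For the remaining statements, we extend a subsolution from the layer to $B_{\ka_0}$. The function $z^2=|\nu|^2$ is $C^2$ in $B_{\ka_0}$ and satisfies $L(z^2)=O(z^2)$. By (c), $\tilde L(z^2)\ge c$ and $\sum_{i\geq1}(\tilde v_i(z^2))^2\ge cz^2$. Therefore, for a large constant $A$,
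\begin{equation}\label{core}
L^\eps e^{A\zeta^2}\ge Ae^{A\zeta^2}(c-C\zeta^2+cA\zeta^2)\ge c .
\end{equation}
Put $H=\eps^{-\gamma}H_+$ if $\gamma>0$, and $H=-\eps^{-\gamma/2}U_{\gamma/2}$ if $\gamma<0$. Thus $H\asymp\zeta^\gamma$ or $-H\asymp\zeta^{\gamma/2}$, respectively. In both cases there are $a<a'$ and $R>r$, independent of $\eps$, such that $H<a$ for $\zeta=r$ and $H>a'$ for $\zeta\ge R$. For $\gamma<0$, we take $a'<0$. Let $\Phi$ be a smooth convex non-decreasing function that is constant on $(-\infty,a]$ and is the identity on $[a',\infty)$. Extended by this constant to $\zeta\le r$, the function $\Phi(H)$ is $C^2$, and $L^\eps\Phi(H)\ge0$. Define
\[
G=\Phi(H)+\delta\chi(\zeta/R)e^{A\zeta^2}.
\]
For $\zeta\le R$, we have $L^\eps G\ge c\delta$ by (\ref{core}). For $R\le\zeta\le2R$, we have $L^\eps G\ge L^\eps H-C\delta$, and $G=H$ for $\zeta\ge2R$. Fix a sufficiently small $\delta>0$.

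If $\gamma>0$, then $L^\eps G\ge c$ and $|G|\le C\eps^{-\gamma}$ in $B_{\ka_0}$, so Dynkin's formula gives the second estimate in (a). If $\gamma<0$, then $-G\asymp(1+\zeta)^{\gamma/2}$ and $L^\eps G\ge c(1+\zeta)^{\gamma/2}$, so we can take $V_\eps=-\eps^{\gamma/2}G$. Since $L^\eps\ln V_\eps\le L^\eps V_\eps/V_\eps\le-c$, Dynkin's formula also gives the last estimate in (b). \qed

\section{Bounded solutions of the unperturbed equation}\label{harm}

We call a function harmonic if it is a classical solution of $Lf=0$.

\begin{lemma}\label{ratio}
Let $f$ and $h>0$ be harmonic in $B_\ka\setminus\M$, with $|f|\le Ch$. Then $f/h$ has a limit as $z\downarrow0$, uniformly in $y$.
\end{lemma}

\proof By (e$'$), in the variables $(y,s)$ the operator $L$ is uniformly elliptic with bounded coefficients for small $z$. Since $\bS$ is compact and connected, the Harnack inequality gives a constant $C_0$, independent of small $\rho$, such that $\max_{\Gamma_\rho}F\le C_0\min_{\Gamma_\rho}F$ for each $F\geq0$ that is harmonic in $\{\rho/2<z<2\rho\}$.

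Let $a=\liminf_{z\downarrow0}f/h$ and $\delta>0$. The harmonic function $F=f-(a-\delta)h$ is positive near $\M$, and $F\le2\delta h$ at some points $(y_j,z_j)$ with $z_j\downarrow0$. By the Harnack inequality for $F$ and for $h$, we have $F\le2C_0^2\delta h$ on $\Gamma_{z_j}$ for all large $j$. By the maximum principle, the same bound holds between these level sets. Thus $\limsup f/h\le a+2C_0^2\delta$, where $\delta$ is arbitrary. \qed
\medskip

Fix $l\geq1$. A function $f$ will be called a \emph{solution with data} $a_1,\dots,a_l$ if it is bounded and continuous in $\R^d$, harmonic in $D$, constant on each surface, equal to $a_k$ on $\M_k$ for $k\le l$, and satisfies
\begin{equation}\label{neu}
\min_{\Gamma^k_\ka}f\le f|_{\M_k}\le\max_{\Gamma^k_\ka}f\qquad\text{for $k>l$ and all small $\ka$}.
\end{equation}
Condition (\ref{neu}) plays the role of a Neumann condition. It is not obviously preserved under subtraction, and this is where Lemma~\ref{ratio} is needed.

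\begin{lemma}\label{uniq}
There is at most one solution with given data.
\end{lemma}

\proof Let $f_1$ and $f_2$ be solutions, and suppose that $a=\sup(f_1-f_2)>0$. By (\ref{inf}), for each $\delta>0$ the function $f_1-f_2-\delta V_\infty$ attains its maximum over the exterior of a fixed large ball on the boundary of the ball. Letting $\delta\downarrow0$, we see that the supremum $a$ is attained.

The function $h=a-f_1+f_2\ge0$ is positive on $\M_1,\dots,\M_l$, and hence in $D$ by the strong maximum principle. So it vanishes on some $\M_k$ with $k>l$. Put $F_i=f_i-f_i|_{\M_k}$; then $F_2-F_1=h$. For large $C$, we have $|F_i|\le Ch$ on $\Gamma^k_{\ka_0}$ and on $\M_k$, and hence in $B^k_{\ka_0}$. By Lemma~\ref{ratio}, $F_i/h$ has a limit at $\M_k$. By (\ref{neu}), this limit is zero for both $i=1$ and $i=2$. This contradicts $F_2-F_1=h$. \qed

\section{Limiting distributions at different time scales}\label{lim}

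\subsection{The process at an exponentially distributed time}

Fix $1\le l\le\overline m$, and let $t'=t'(\eps)$ satisfy $1+\eps^{-\gamma_{l+1}}\ll t'\ll\eps^{-\gamma_l}$. (If $\gamma_l=\gamma_{l+1}$, there are no such time scales and nothing to prove.) Let $T$ be an exponential random variable with mean $t'$, independent of the process.

\begin{lemma}\label{res}
Let $\psi:\R^d\to[0,1]$ be smooth and equal to a constant $a_k$ near $\M_k$ for each $k\le l$. Then $f^\eps(x)=\E_x\psi(X^\eps_T)$ converges to the solution with data $a_1,\dots,a_l$, uniformly on compact subsets of $D$. If $t'\gg|\ln\eps|$, the convergence is uniform on compact subsets of $\R^d$.
\end{lemma}

\proof We have $0\le f^\eps\le1$, and $f^\eps$ solves the resolvent equation $L^\eps f^\eps=(f^\eps-\psi)/t'$. By (b) and the Schauder estimates, the family $f^\eps$ is precompact in $C^2_{\rm loc}(D)$. Let $f$ be a limit point as $\eps\downarrow0$. It is bounded and harmonic, so by Lemma~\ref{ratio} with $h=1$ it extends to a continuous function on $\R^d$ that is constant on each surface.

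Let $k\le l$, and fix $\ka$ such that $\psi=a_k$ in $B^k_\ka$. By Lemma~\ref{exit}(a),
\begin{equation}\label{deep}
|f^\eps(x)-a_k|\le\Prob_x(\tau^k_\ka\le T)\le C(z^{\gamma_k}+\eps^{\gamma_k}t'),\qquad x\in B^k_\ka .
\end{equation}
Since $\eps^{\gamma_k}t'\to0$, we get $f=a_k$ on $\M_k$.

Let $k>l$ and $\ka\le\ka_0$. By the strong Markov property and the lack of memory of $T$,
\begin{equation}\label{shallow}
|f^\eps(x)-\E_xf^\eps(X^\eps_{\tau^k_\ka})|\le\Prob_x(T\le\tau^k_\ka)\le\E_x\tau^k_\ka/t',\qquad x\in B^k_\ka .
\end{equation}
By Lemma~\ref{exit}, the right-hand side tends to zero for each $x\notin\M_k$. Hence $f(x)$ lies between the extrema of $f$ on $\Gamma^k_\ka$, and (\ref{neu}) follows. By Lemma~\ref{uniq}, the limit point is unique, which proves the first statement.

If $t'\gg|\ln\eps|$, the right-hand side of (\ref{shallow}) tends to zero uniformly in $B^k_\ka$. Then $\limsup_{\eps\downarrow0}\sup_{B^k_\ka}|f^\eps-f|$ does not exceed the oscillation of $f$ on $B^k_\ka$, which is small when $\ka$ is small. Together with (\ref{deep}), this proves the second statement. \qed
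\medskip

Define $p^{x,l}_k$ to be the solution whose data are equal to one on $\M_k$ and to zero on the other $\M_j$, $j\le l$. By Lemmas~\ref{uniq} and~\ref{res}, it exists, is continuous and non-negative, and does not depend on $t'$ or $\tilde L$.

For a small $\eta>0$, let $\psi_k:\R^d\to[0,1]$ be smooth, supported in $B^k_\eta$, and equal to one near $\M_k$. Then
\begin{equation}\label{pk}
\E_x\psi_k(X^\eps_T)\to p^{x,l}_k,\qquad \sum_{k=1}^lp^{x,l}_k=1 .
\end{equation}
The last identity follows from Lemma~\ref{res} with $\psi=\sum_k\psi_k$, since the constant one is the solution with data $1,\dots,1$.

\subsection{The case of at least one attracting surface}

We prove part (a) of Theorem~\ref{main}. Let $t=t(\eps)$ belong to the $l$-th range of time scales. Choose $t'\ll t$ in the same range, with $t'\gg|\ln\eps|$ if $t\gg|\ln\eps|$. Write $g_k=\int_{\M_k}g\,d\pi_k$, and fix $\delta>0$.

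The process $X^0_t$ is non-degenerate on the compact connected surface $\M_k$. Hence there is $n$ such that $|u^0(n,\cdot)-g_k|<\delta$ on $\M_k$ for all $k\le l$. By continuity, $|u^\eps(n,\cdot)-g_k|<\delta$ in $B^k_\ka$ for some $\ka$ and all small $\eps$. Since $u^\eps(\sigma,x)=\E_xu^\eps(n,X^\eps_{\sigma-n})$, Lemma~\ref{exit}(a) gives, for $n\le\sigma\le t$ and $x\in B^k_\eta$,
\begin{equation}\label{stay}
|u^\eps(\sigma,x)-g_k|\le\delta+C\ka^{-\gamma_k}(\eta^{\gamma_k}+\eps^{\gamma_k}t)\le2\delta,
\end{equation}
provided that $\eta$ and $\eps$ are small.

Now apply the Markov property at time $T$. Since $\Prob(T>t/2)\to0$ and $\sum_k\E_x\psi_k(X^\eps_T)\to1$,
\[
u^\eps(t,x)=\sum_{k=1}^l\E_x\big[\psi_k(X^\eps_T)\,u^\eps(t-T,X^\eps_T);\ T\le t/2\big]+o(1).
\]
By (\ref{pk}) and (\ref{stay}), the right-hand side is within $2\delta+o(1)$ of $\sum_kp^{x,l}_kg_k$. This proves the first limit. The convergence is uniform on compact subsets of $D$, and on compact subsets of $\R^d$ if $t\gg|\ln\eps|$.

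Finally, let $\gamma_1>\gamma_2$ and $t\gg\eps^{-\gamma_1}$. Put $t_1=\eps^{-\gamma'}$, where $\max(\gamma_2,0)<\gamma'<\gamma_1$. By the case $l=1$, $u^\eps(t_1,\cdot)\to g_1$ uniformly on compact subsets of $\R^d$. By (\ref{inf}), $\E_xV_\infty(X^\eps_{t-t_1})\le V_\infty(x)+C$, so the variables $X^\eps_{t-t_1}$ are tight. Therefore $u^\eps(t,x)=\E_xu^\eps(t_1,X^\eps_{t-t_1})\to g_1$ for every $x\in\R^d$. \qed

\subsection{The case of repelling surfaces only}

We prove part (b). Near each surface, take the function $V_\eps$ from Lemma~\ref{exit}(b), with $V_0=U_{\gamma/2}$. For large $|x|$, take $V_\infty$. Join these to a positive $C^2$ function $\mathcal V_\eps$ that does not depend on $\eps$ away from the surfaces. Then $L^\eps\mathcal V_\eps\le C-c\mathcal V_\eps$, and hence
\begin{equation}\label{lyap}
\E_x\mathcal V_\eps(X^\eps_t)\le e^{-ct}\mathcal V_\eps(x)+C .
\end{equation}
For $\eps=0$, this holds in $D$, which the process does not leave.

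We use Harris' theorem in the following form (see \cite{HM}). Suppose that a Markov kernel $P$ satisfies $PV\le aV+C$ with $V\ge0$ and $a<1$, and that for each $R$ the measures $P(x,\cdot)$ with $V(x)\le R$ dominate a common non-zero measure. Then $P$ has a unique invariant probability measure $\mu$, and $|P^ng(x)-\int g\,d\mu|\le C\varrho^n(1+V(x))\sup|g|$ for some $\varrho<1$.

Apply this to the time-one kernel of $X^0_t$ in $D$, with $V=\mathcal V_0$. The sets $\{\mathcal V_0\le R\}$ are compact in $D$. The minorization holds because the process, killed outside a smooth connected relatively compact subdomain of $D$, has a positive continuous transition density. By uniqueness, $\mu$ is invariant for the whole semigroup. Moreover, $u^0(n,\cdot)\to\int g\,d\mu$ uniformly on compact subsets of $D$.

Suppose that $x\in D$ and $t\gg1$, or that $x\in\R^d$ and $t\gg|\ln\eps|$. In both cases, $e^{-ct}\mathcal V_\eps(x)\to0$. Fix $\delta>0$. By (\ref{lyap}) and the Chebyshev inequality, there is a compact set $Q\subset D$ such that $\limsup_{\eps\downarrow0}\Prob_x(X^\eps_{t-n}\notin Q)\le\delta$ for every fixed $n$. Choose $n$ so that $|u^0(n,\cdot)-\int g\,d\mu|<\delta$ on $Q$. The same inequality holds for $u^\eps(n,\cdot)$ when $\eps$ is small. Since $u^\eps(t,x)=\E_xu^\eps(n,X^\eps_{t-n})$,
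\[
\limsup_{\eps\downarrow0}\Big|u^\eps(t,x)-\int_D g\,d\mu\Big|\le\delta(1+2\sup|g|).
\]
This completes the proof of Theorem~\ref{main}. \qed

\section{The case when the linearized generator is not elliptic}\label{deg}

Here, we prove Theorem~\ref{weak}. Assumption (e$'$) was used only for the existence of $\gamma$ and in Lemma~\ref{ratio}, so only that lemma needs a substitute. Points near a surface are now written as $(y,s)$.

\subsection{Surfaces that are not spiral}

Let $\mathcal R(y,s)$ be the smallest closed set that contains almost all trajectories of $\bar X_t$ starting at $(y,s)$.

\begin{lemma}\label{irr}
If $\M$ is not spiral, then $\mathcal R(y,s)=\bS\times\R$ for each $(y,s)$.
\end{lemma}

\proof By the support theorem \cite{SV}, $\mathcal R(y,s)$ is the closure of the set of points that can be reached from $(y,s)$ along the fields $\bar v_0+\sum_{i\geq1}\xi^i(t)\bar v_i$ with piecewise continuous controls $\xi^i$. Thus reachability is transitive and commutes with shifts in $s$. By (e), one can move from any point to the fiber over any $y'\in\bS$ while changing $s$ by at most $C$.

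Fix $y_0$. The set $G=\{a:(y_0,a)\in\mathcal R(y_0,0)\}$ is a closed additive semigroup. If $G\subseteq[0,\infty)$, then $s\ge-C$ on $\mathcal R(y_0,0)$. In that case $\E U_p(\bar X_t)=e^{\lambda(p)t}U_p(y_0,0)$ stays bounded for every $p<0$, contrary to Lemma~\ref{spec}. Similarly, $G\not\subseteq(-\infty,0]$. A closed semigroup of $\R$ with elements of both signs is a group.

If $G=a\mathbb Z$, then two points of $\mathcal R(y_0,0)$ in the same fiber differ by a multiple of $a$, since the same control takes both to the fiber over $y_0$. The surface would then be spiral. Hence $G=\R$, which gives the claim. \qed

\begin{lemma}\label{ratio2}
Suppose that $\M$ is not spiral, and let $U=U_{\max(\gamma,0)}$. If $f$ is harmonic in a punctured neighborhood of $\M$ and $|f|\le CU$, then $F=f/U$ has a limit as $z\downarrow0$, uniformly in $y$.
\end{lemma}

\proof Let $\hat X_t=(Y_t,S_t)$ be the process with the generator $\hat L=L+\sum_{i\geq1}(v_i\ln U)v_i$. Put $Z_t=e^{S_t}$, and let $\hat\tau_\ka$ be the hitting time of $\Gamma_\ka$. Since $L(U\psi)=U\hat L\psi+\psi LU$, formula (\ref{LU}) gives
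\[
\hat LF=O(z),\qquad \hat L(U_p/U)=(\lambda(p)+O(z))\,U_p/U .
\]
Dynkin's formula with $p=\gamma/2$ shows that $\hat\tau_\ka<\infty$ for small $\ka$. With $p=\max(\gamma,0)+1/2$, it shows that $\E_x\int_0^{\hat\tau_\ka}\sqrt{Z_t}\,dt\le C\sqrt\ka$. Consequently, for every stopping time $\vartheta\le\hat\tau_\ka$,
\begin{equation}\label{almost}
|F(x)-\E_xF(\hat X_\vartheta)|\le C\sqrt\ka .
\end{equation}

We first show that $F$ is uniformly continuous in the variables $(y,s)$. View $\bS$ as a submanifold of $\R^{2d}$. The It\^o coefficients of $\hat X_t$ are then Lipschitz functions of $(y,z)$. Take $x,x'\in B_\ka\setminus\M$. Start $\hat X_t$ at $x$, and let $\hat X'_t=(Y'_t,S'_t)$ start at $x'$ and solve the same equation with $dW^i_t$ replaced by $dW^i_t+\xi^i_tdt$, where
\[
\xi^i_t=\Lambda\langle w_i(\hat X'_t),Y_t-Y'_t\rangle,\qquad\Lambda\geq1 .
\]
Put $\eta=|Y-Y'|$, $\sigma=|S-S'|$, and $\rho=Z+e^{-t}\le2$. While $\eta$ and $\sigma$ are small, the coefficients at the two points differ by at most $C(\eta+\rho\sigma)$. The control adds $O(\Lambda\eta)$ to the drift of $S'$. It adds $-2\Lambda\sum_i\langle w_i,Y-Y'\rangle^2\le-c\Lambda\eta^2$ to the drift of $\eta^2$, by (e) and because short chords of $\bS$ are nearly tangent. The drift and diffusion coefficients of $1/\rho$ are $O(1/\rho)$. By It\^o's formula,
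\begin{align*}
{\rm drift}(\sigma^2)&\le C\eta^2/\rho+C\Lambda^2\rho\sigma^2,\\
{\rm drift}(\eta^2/\rho)&\le(C-c\Lambda)\eta^2/\rho+C\rho\sigma^2,
\end{align*}
with $c$ and $C$ independent of $\Lambda$. Fix $\Lambda$ so large that the drift of
\[
\Xi_t=\sigma_t^2+\eta_t^2/\rho_t+\int_0^t\eta_u^2\,du
\]
is at most $C_1\rho_t\Xi_t$ for some constant $C_1$.

For a small $\delta>0$, let $\vartheta$ be the first time when $\Xi_t=\delta$ or one of the processes reaches $\Gamma_\ka$. Up to time $\vartheta$, the process $\Xi_t\exp(-C_1\int_0^t\rho_u\,du)$ is a supermartingale, and $\E\int_0^\vartheta\rho_u\,du\le C$. Hence $\Prob(\Xi_\vartheta=\delta)\le C/A+e^{C_1A}\Xi_0/\delta$ for each $A>0$. This probability therefore tends to zero, uniformly in $x$, as the distance between $x$ and $x'$ tends to zero.

We also have $\int_0^\vartheta|\xi_t|^2dt\le C\delta$. By Girsanov's theorem, $\hat X'$ solves the equation without the control, up to time $\vartheta$, under a measure at total variation distance at most $C\sqrt\delta$ from $\Prob$. Applying (\ref{almost}) to both processes, we obtain
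\[
|F(x)-F(x')|\le C\sqrt\ka+C\sqrt\delta+\E|F(\hat X_\vartheta)-F(\hat X'_\vartheta)| .
\]
On the event $\{\Xi_\vartheta<\delta\}$, the two points on the right are within $C\sqrt\delta$ of each other, and one of them is on $\Gamma_\ka$. Since $F$ is uniformly continuous on $\{z\ge\ka/2\}$, and $\delta$ and $\ka$ are arbitrary, $F$ is uniformly continuous.

Now let $a=\limsup_{z\downarrow0}F$, and choose $(y_j,s_j)$ with $s_j\downarrow-\infty$ and $F(y_j,s_j)\to a$. Along a subsequence, $y_j\to y_\infty$ and $F(y,s+s_j)\to F_\infty(y,s)$ locally uniformly, where $F_\infty\le a=F_\infty(y_\infty,0)$. The processes $(Y_t,S_t-s_j)$ with $\hat X_0=(y_j,s_j)$ converge on finite time intervals to the process $\check X_t$ with the generator $K+\sum_{i\geq1}(\bar v_i\ln U)\bar v_i$. By (\ref{almost}) with $\ka=e^{s_j/2}$, we get $\E F_\infty(\check X_t)=a$ for all $t$. Thus $F_\infty(\check X_t)=a$ almost surely.

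By Girsanov's theorem, the laws of $\check X$ and $\bar X$ are equivalent on finite time intervals, so $F_\infty\equiv a$ by Lemma~\ref{irr}. Hence $F\to a$ uniformly on the level sets $\{s=s_j\}$. Applying (\ref{almost}) to the exit time from the layer between two consecutive level sets completes the proof. \qed
\medskip

\noindent{\it Proof of the first part of Theorem~\ref{weak}.} Lemma~\ref{ratio} was used twice.

In Lemma~\ref{uniq}, it was applied to $F_i/h$, where $h$ is positive and harmonic in $D$ and vanishes on $\M=\M_k$. Such a surface cannot be repelling. Indeed, the minimum principle for $h+\delta U_{\gamma/2}$, with $\delta\downarrow0$, would give $h\ge\min_{\Gamma_{\ka_0}}h>0$ in $B_{\ka_0}$. If the surface is attracting, comparison with the functions $H_\pm$ taken at $\eps=0$ gives $h\asymp U_\gamma$. By Lemma~\ref{ratio2}, both $F_i/U_\gamma$ and $h/U_\gamma$ have limits, and the second limit is positive. So $F_i/h$ has a limit, as required.

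In Lemma~\ref{res}, it was used to show that a limit point $f$ has a limit at each $\M_k$. For $k\le l$, this follows from (\ref{deep}), and for repelling surfaces it follows from Lemma~\ref{ratio2}. Let $\M=\M_k$ be attracting, with $k>l$. By (\ref{shallow}), we may replace $f^\eps$ in $B_{\ka_0}$ by $\E_xf^\eps(X^\eps_{\tau_{\ka_0}})$, which is annihilated by $L^\eps$. Let $\omega(\rho)$ be the oscillation of this function on $B_\rho$. Comparison with $H_-$ in the layer $r\eps\le z\le\ka_0$ gives
\[
\omega(\rho)\le\omega(r\eps)+C\rho^\gamma,\qquad r\eps\le\rho\le\ka_0 .
\]
In the variables $(x_0,\nu/\eps)$, the operator $L^\eps$ has bounded coefficients and is uniformly elliptic in $B_{2r\eps}$. This is because the fields $\eps\tilde v_i$ span the normal directions in the limit, by (c), while the fields $v_i$ supply the tangential ones, by (a). The Harnack inequality thus gives $\omega(r\eps)\le(1-c)\,\omega(2r\eps)$. Together, these bounds imply that $\omega(r\eps)\le C\eps^\gamma$. Hence the oscillation of $f$ on $B_\rho\setminus\M$ is at most $C\rho^\gamma$, and $f$ has a limit at $\M$. \qed

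\subsection{An example with a spiral surface}

Let $d=N=2$, identify $\R^2$ with $\mathbb C$, and take the points $2$, $-2$, and $0$ as the surfaces. Multiplying $x(x^2-4)$ by a suitable non-vanishing function, we get a smooth function $P$ that vanishes only at these points and equals $x$ for $|x|\le1$, $x\mp2$ near $\pm2$, and $x^3/|x|^3$ for large $|x|$. Let $\beta$ be smooth and positive away from the origin, with $\beta=|x|^2$ for $|x|\le1$ and $\beta=1$ for $|x|\ge3/2$. Put
\[
v_1=(1+i)P,\qquad v_2=i\beta P,\qquad \tilde L=\tfrac12\Delta .
\]
Let $v_0$ be smooth and equal to $(1+i)x$ for $|x|\le1$, to $-(x\mp2)$ near $\pm2$, and to $-x/|x|$ for large $|x|$. Assumptions (a)--(e) hold, with either reading of (d). We have $\gamma=2$ at $\pm2$ and $\gamma=-2$ at the origin.

In the unit disc, use the coordinates $s=\ln|x|$ and $\theta=\arg x-\ln|x|$. Then
\[
L=\tfrac12\partial_s^2+\partial_s+\tfrac12e^{4s}\partial_\theta^2 .
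\]
The linearized process preserves $\theta$, so the origin is spiral. If $f$ is bounded and harmonic, its Fourier coefficients in $\theta$ satisfy $f_n''+2f_n'=n^2e^{4s}f_n$. The bounded solutions are the constants for $n=0$, and the multiples of $|x|^{-2}\sinh(n|x|^2/2)$ for $n\ne0$. The latter function has a non-zero limit at the origin. So, if $f$ is continuous at the origin, it is constant in the disc, and therefore in $D$ by unique continuation \cite{A}.

Suppose that the conclusion of Theorem~\ref{main} held. Take $g$ equal to one near $2$ and to zero near $-2$. Letting $t(\eps)$ grow slowly, we would get $p^{x,2}_1=\lim_{t\to\infty}u^0(t,x)$ for $x\in D$. This function is invariant under the unperturbed semigroup and hence harmonic. It would be continuous at the origin, and it is not constant by Lemma~\ref{exit}(a). This contradiction completes the proof of Theorem~\ref{weak}. \qed

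\end{document}
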